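\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Almost sure relaxation of the dilute Ising model\\
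in the phase coexistence region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the Glauber dynamics of an Ising ferromagnet with random couplings, Wouts
proved that the disorder average of the spin autocorrelation in the plus phase
decays no faster than a power of time. We study the autocorrelation in a fixed
environment. We prove that it is almost surely at most
$\exp(-(\log t)^{1+1/(6d^2)})$ for large $t$, in the whole slab percolation
regime when $d=2$ and at low temperature when $d\ge3$. We also turn the averaged
lower bound into an almost sure one, which reads $\exp(-t^{C/\beta})$ for bond
dilution. The upper bound comes from showing that, in a typical environment, the
barrier against the removal of a droplet is smaller than surface order by a power
of its size.
\end{abstract}

\tableofcontents

\section{Introduction and definitions}

\subsection{Introduction}

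Huse and Fisher \cite{HF} predicted that, in the ordered phase of a ferromagnet
with random couplings, the averaged spin autocorrelation decays as a power of
time. Wouts \cite{W12} proved the corresponding lower bound in every dimension
$d\ge2$, and a power law upper bound when $d=2$. His lower bound is produced by
environments in which a closed surface of weak couplings traps a droplet of the
minus phase around the origin.

The probability of these environments tends to zero with time, so this bound does
not describe a given sample. In the Griffiths phase, the averaged and the almost
sure decay have both been studied, and they differ widely \cite{CMM,ACCMM}. In
the phase coexistence region, the only almost sure upper bounds that we know of
come from the general surface order estimate on the spectral gap \cite{Mar}.
That estimate gives a power of $t$ when $d=2$, and no better than
$\exp(-c(\log t)^{1/(d-1)})$ when $d\ge3$; see \cite{W12}, and \cite{GS} for the
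pure model. Much more is known for the pure planar model \cite{MT,GG}, by means
of Gaussian estimates on interfaces that are not expected to survive the
disorder.

In this paper we bound the autocorrelation almost surely, from both sides.
Theorem~\ref{thm:up} shows that it decays faster than every power of time, with
an explicit rate. The power law of \cite{W12} is therefore carried entirely by
atypical environments. Theorem~\ref{thm:low} shows that the traps are
nevertheless felt in almost every sample: an averaged lower bound $t^{-\chi}$
implies an almost sure lower bound $\exp(-t^{\chi/d+o(1)})$.

The upper bound follows from a weak Poincar\'e inequality \cite{RW} in finite
volume, Theorem~\ref{thm:wpi}. Several ingredients are borrowed. The cluster
representation of two replicas is of the kind studied in \cite{CMR}. Canonical
paths through the disagreements of two samples, with an encoding in the manner
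of \cite{JS}, were used to prove weak Poincar\'e inequalities by Galanis and
\v{S}tefankovi\v{c} \cite{GSt}. We pass from such inequalities to the dynamics by
releasing one spin at a time, as do Ganguly and Gheissari \cite{GG}. Pushing an
interface by a sequence of boundary conditions is also a known idea, see
\cite{MT}. The new step is to hand a droplet over, slice by slice, to an
interface that lives in a second replica, and to show that this interface can be
moved without large jumps.

The rest of this section contains the definitions. The results are stated in
Section~\ref{sec:res} and proved in Section~\ref{sec:proofs}.

\subsection{The dilute Ising model}

Let $d\ge2$. Under $\PP$, the couplings $J_e\in[0,1]$ on the nearest neighbor
edges of $\Z^d$ are independent and identically distributed. We call $\cG$ the
graph on $\Z^d$ whose edges are those with $J_e>0$. We always assume that
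$\PP(J_e>0)>p_c(d)$, the bond percolation threshold.

Distances are taken in the supremum norm, and $\Lambda_n=[-n,n]^d\cap\Z^d$. For
finite $V\subset\Z^d$, let $\Sigma_V$ be the set of
$\sigma\in\{\pm1\}^{\Z^d}$ that equal $+1$ outside $V$, and let
\[
 \mu_V(\sigma)\ \propto\
 \exp\Big(\frac\beta2\sum_{xy\,:\,\{x,y\}\cap V\ne\emptyset}
 J_{xy}\sigma_x\sigma_y\Big),\qquad\sigma\in\Sigma_V .
\]
These measures decrease with $V$, and their limit $\mu$ is the plus phase. We
write $\sigma^D$ for $\sigma$ with the spins in $D$ reversed, and
$M_D(\sigma)=\sum_{x\in D}\sigma_x$.

We denote by $\hat\beta_c<\infty$ the threshold for slab percolation under the
averaged Fortuin--Kasteleyn (FK) measure \cite{W08,W12}. We use it through
\cite[Theorem~2.1]{W08}, which implies the following. If $\beta>\hat\beta_c$,
then with averaged FK probability tending to one as $n\to\infty$, uniformly in the
boundary condition, a cube of side $n$ contains a cluster touching all its faces
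and no other cluster of diameter at least $n/4$.

\subsection{The Glauber dynamics}

As in \cite{W12}, the flip rates $c^J(x,\sigma)$ have finite range in $\sigma$
and $J$, are translation covariant, lie in an interval
$[c_m,c_M]\subset(0,\infty)$, satisfy detailed balance and are attractive. We
call $P_t$ the semigroup in $\Z^d$, and $P^V_t$ the semigroup with the spins
outside $V$ frozen to $+1$. The Dirichlet form of $P^V_t$ lies between $c_m/2$
and $c_M/2$ times
\[
 \cD_V(g)=\sum_{x\in V}\mu_V\big[(g(\sigma^{\{x\}})-g(\sigma))^2\big].
\]
With $\pi_x(\sigma)=\sigma_x$, the autocorrelation and the excess magnetization
from the plus configuration are
\[
 A^J(t)=\Var_\mu(P_t\pi_0),\qquad \Delta^J(t)=P_t\pi_0(+)-\mu(\sigma_0).
\]
Both are non-increasing in $t$. Since $-1\le P_t\pi_0\le P_t\pi_0(+)$, we have
$A^J\le2\Delta^J$.

The main theorem of \cite{W12} (Theorem~2.2 there, with $\lambda=1$) provides an
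exponent $\mathcal X_1=\mathcal X_1(\beta)$, defined by a variational problem on
droplets, and an at most countable set $\mathcal N'$ (the set
$\mathcal N\cup\mathcal N_I$ of that paper). For $\beta>\hat\beta_c$ outside
$\mathcal N'$ and every $\delta>0$,
\begin{equation}\label{eq:wouts}
 \E A^J(t)\ge t^{-\mathcal X_1-\delta}\qquad\text{for all large }t .
\end{equation}
If $\PP(J_e=0)>0$, then $\mathcal X_1\le C/\beta$ for large $\beta$, with $C$
independent of $\beta$ \cite[Proposition~2.1]{W12}.

\section{Main results}\label{sec:res}

Our assumption on the temperature is
\begin{equation}\label{eq:A}\tag{A}
 d=2\ \text{ and }\ \beta>\hat\beta_c,\qquad\text{or}\qquad
 d\ge3\ \text{ and }\ \beta\ge\beta_0 .
\end{equation}
Here $\beta_0>\hat\beta_c$ is a finite constant, fixed in Section~\ref{sec:cg},
that depends only on $d$ and on the law of $J_e$.

\subsection{Almost sure decay in infinite volume}

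\begin{theorem}\label{thm:up}
Assume \eqref{eq:A}. For almost every $J$ and all $t$ large enough,
\[
 A^J(t)\le2\Delta^J(t)\le\exp\Big(-(\log t)^{1+\frac1{6d^2}}\Big).
\]
\end{theorem}

When the origin lies in a finite component of $\cG$ the decay is exponential.
Otherwise, \eqref{eq:wouts} has the following almost sure counterpart.

\begin{theorem}\label{thm:low}
Assume \eqref{eq:A}, and that $J_e\in\{0\}\cup[J_0,1]$ almost surely for some
$J_0>0$. Suppose that $\E A^J(t)\ge t^{-\chi}$ for some $\chi>0$ and all large
$t$, and let $\delta>0$. For almost every $J$ such that the origin lies in the
infinite component of $\cG$, and all $t$ large enough,
\[
 A^J(t)\ge\exp\big(-t^{\chi/d+\delta}\big).
\]
In particular, if $\beta\notin\mathcal N'$, this bound holds with $\mathcal X_1$
in place of $\chi$.
\end{theorem}

Together with the bound on $\mathcal X_1$, the two theorems give the following
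for the usual dilute model.

\begin{corollary}
Let $J_e$ be Bernoulli with parameter $p\in(p_c(d),1)$. There is $C=C(d,p)$ such
that, for all large $\beta\notin\mathcal N'$, almost surely on the event that the
origin lies in the infinite cluster,
\[
 \exp\big(-t^{C/\beta}\big)\le A^J(t)\le
 \exp\Big(-(\log t)^{1+\frac1{6d^2}}\Big)\qquad\text{for all large }t .
\]
\end{corollary}

\begin{remark}
The two bounds do not match. In the heuristic picture of Huse and Henley
\cite{HH}, a droplet of radius $R$ in a typical environment lives for a time
$\exp(R^{\psi})$, with $\psi=1/4$ when $d=2$. This suggests that
$A^J(t)=\exp(-(\log t)^{y+o(1)})$ with $y=(d-1)/\psi$. We therefore expect
Theorem~\ref{thm:up} to have the right form, though not the right exponent. We
have not proved a lower bound of that form. We also leave open the range
$\hat\beta_c<\beta<\beta_0$ when $d\ge3$.
\end{remark}

\subsection{A weak Poincar\'e inequality in finite volume}

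By an \emph{initial segment} of $\Lambda_N$ we mean an initial segment for the
lexicographic order. The box itself is one.

\begin{theorem}\label{thm:wpi}
Assume \eqref{eq:A} and let $\gamma>\big(1+\frac1{d(6d-1)}\big)^{-1}$. There is
$c>0$ such that, for almost every $J$ and all $N$ large enough, every initial
segment $V$ of $\Lambda_N$ and every $g:\Sigma_V\to\mathbb R$ satisfy
\[
 \Var_{\mu_V}(g)\le e^{N^\gamma}\,\cD_V(g)+e^{-cN}\|g\|_\infty^2 .
\]
\end{theorem}

What matters is that one can take $\gamma<1$. A constant $e^{CN}$ in front of
$\cD_V$ would only give a power of time.

\section{Proofs}\label{sec:proofs}

\subsection{Heuristics and organization of the proofs}

A droplet of radius $R$ has probability $e^{-cR^{d-1}}$, and reversing it layer
by layer costs a factor $e^{CR^{d-1}}$. The two exponents have the same order,
which explains the power law. To do better we have to remove the droplet at a
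cost $\exp(R^{d-1-c})$.

Consider a second copy of the system, in the same environment, that contains an
interface. The part of the droplet lying on the plus side of the interface can be
transferred to the second copy without changing the total energy. If the
interface advances through the droplet in small steps, then only a thin slice is
transferred each time, and reversing a thin slice is cheap. The difficulty is
that an interface in a random environment may jump. We create it with a minus
wall at the end of a cylinder, so that the law of the system does not depend on
the position of the wall. For a suitable external field of order $1/L$, where $L$
is the width of the cylinder, convexity forces the total magnetization to
concentrate. It then has nearly the same value for all positions of the wall,
which rules out large jumps. The field costs a factor $\exp(CR^d/L)$ in all, so
we take $L$ somewhat larger than $R$.

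Section~\ref{sec:cg} contains the equilibrium estimates, and
Section~\ref{sec:rep} describes the exchange between the two copies. The
interface is studied in Section~\ref{sec:int}. Theorems~\ref{thm:wpi},
\ref{thm:up} and \ref{thm:low} are proved in Sections~\ref{sec:wpi},
\ref{sec:up} and \ref{sec:low}. Unless stated otherwise, the constants $c,C>0$
depend on $d$, $\beta$, the law of $J_e$ and the rates, and may change from line
to line.

\subsection{Coarse graining}\label{sec:cg}

Two sites are $*$-adjacent if they are at distance $1$. For a finite
$*$-connected set $A$, let $\partial A$ be the set of sites outside $A$ that are
$*$-adjacent to $A$ and are joined to infinity by a nearest neighbor path
avoiding $A$. The set $\partial A$ is connected (\cite[Lemma~2.23]{Kes}, see also
\cite{Tim}), and $|\partial A|\ge|A|^{(d-1)/d}$ by the Loomis--Whitney
inequality.

A \emph{component} of $\sigma$ is a maximal $\cG$-connected set on which $\sigma$
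is constant. Given an integer $\ell$, a site $x$ is \emph{long} if its component
reaches distance $\ell$ from $x$. This depends only on the spins within distance
$\ell$ of $x$. For $i\in\Z^d$, the block of index $i$ is
$\cB_i=\ell i+\{0,\dots,\ell-1\}^d$.

\begin{definition}
The index $i$ is \emph{good} for $\sigma$ if $\cB_i$ contains a long site and all
the long sites in $\bigcup_{\|j-i\|_\infty\le2}\cB_j$ have the same spin.
Otherwise it is \emph{bad}.
\end{definition}

\begin{lemma}\label{lem:peierls}
For every $\delta\in(0,1)$ one can choose $\ell$, and $\beta_0$ if $d\ge3$, so
that under \eqref{eq:A} every finite $S\subset\Z^d$ satisfies
\[
 \E\sup_V\mu_V(\text{every }i\in S\text{ is bad})\le\delta^{|S|}.
\]
\end{lemma}

\begin{proof}
Couple $\sigma\sim\mu_V$ with its wired FK configuration, and declare open the
edges of $\cG$ that do not meet $V$. Then $\sigma$ is constant along open edges.
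Let $\cB_i'=\bigcup_{\|j-i\|_\infty\le4}\cB_j$. Given the other edges, the
configuration in $\cB_i'$ dominates the free FK measure $\Phi_i$ of $\cB'_i$. It
suffices to find an increasing event $\mathcal A_i$, determined by the couplings
and the edges in $\cB'_i$, which makes $i$ good and satisfies
$\E\Phi_i(\mathcal A_i^c)\le\delta^{9^d}$. Indeed, $S$ has a subset $S'$ with
$|S'|\ge9^{-d}|S|$ for which the $\cB_i'$ are disjoint. The supremum is at most
$\prod_{i\in S'}\Phi_i(\mathcal A_i^c)$, a product of independent variables.

For $d=2$, take $\ell$ divisible by $4$ and cut $\cB_i'$ into horizontal strips
of width $\ell/4$, and also into vertical ones. Let $\mathcal A_i$ be the event
that each strip has an open crossing in its long direction. The crossings form a
connected set that contains a long site of $\cB_i$ and meets every path of
diameter $\ell$ in $\cB_i'$. Hence $i$ is good. Applying \cite[Theorem~2.1]{W08}
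to a bounded number of overlapping squares in each strip gives
$\E\Phi_i(\mathcal A_i)\to1$ as $\ell\to\infty$.

For $d\ge3$, let $\mathcal A_i$ require three things: some site of $\cB_i$ is
joined in $\cG$ to distance $\ell$; the restriction of $\cG$ to $\cB_i'$ has only
one component of diameter at least $\ell$; and all the edges of $\cG$ in $\cB_i'$
are open. Then $i$ is good. The first two conditions concern supercritical
Bernoulli percolation, and their probability tends to one with $\ell$
(\cite{PP}, \cite[Section~7.4]{Gri}). The third fails with averaged probability
at most $2d(9\ell)^d\,\E[e^{-\beta J_e};J_e>0]$, which tends to zero as
$\beta\to\infty$ for fixed $\ell$.
\end{proof}

We now fix $\delta=\delta(d)$ small enough for the two counting arguments below.
This fixes $\ell$ and $\beta_0$.

\begin{lemma}\label{lem:bdry}
For $x\in V\subset V'$,
\begin{equation}\label{eq:infl}
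 0\le\mu_V(\sigma_x)-\mu_{V'}(\sigma_x)\le
 2\mu_{V'}(x\text{ lies in a minus component that meets }V^c).
\end{equation}
Moreover $\E[\mu_{\Lambda_n}(\sigma_0)-\mu(\sigma_0)]\le Ce^{-cn}$.
\end{lemma}

\begin{proof}
Under $\mu_{V'}$, reveal the spins of $V^c$, the minus components that meet
$V^c$, and their neighbors in $\cG$. The other spins have the law given by
$\mu_{V''}$ for some $V''\subset V$. If $x$ is in none of the revealed minus
components, its conditional mean is thus at least $\mu_V(\sigma_x)$. This proves
\eqref{eq:infl}.

Suppose that the minus component of $0$ meets $\Lambda_n^c$, with $n\ge2\ell$.
Among the indices whose block contains a long minus site, let $A$ be the
$*$-component of $0$. Every $j\in\partial A$ is bad, because $\cB_j$ has no long
minus site whereas an adjacent block has one. The set $\partial A$ is connected,
has some cardinality $m\ge n/\ell$, and lies in $\Lambda_m$. There are at most
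$C(d)^m$ such sets. We apply Lemma~\ref{lem:peierls}, sum over $m$, and let
$V'\uparrow\Z^d$ in \eqref{eq:infl}.
\end{proof}

Until the end of Section~\ref{sec:wpi}, $L$ is a large power of $2$, and
\begin{equation}\label{eq:scales}
 r=\lceil\log L\rceil^2,\quad k=r^{2d},\quad v=L^{d-1/6},\quad
 B=v^{\frac{d-1}d},\quad K=(BL)^{\frac{d-1}d}.
\end{equation}
Up to logarithms, $v$ will be the volume of a slice and $B$ the barrier. Note
that
\begin{equation}\label{eq:KB}
 K=B^{1+\frac1{d(6d-1)}}\le L^{d-1}.
\end{equation}
In these sections all domains are subsets of $\Lambda^*=\Lambda_{L^d}$.

Let $\cU(\sigma)$ be the union of the minus components of $\sigma$ that have at
least $k$ sites. This set decreases when $\sigma$ increases. Call a set of
indices $\Gamma\subset\Lambda_{2L^d}$ \emph{admissible} if each of its
$*$-components has at least $r$ elements. Let $Y(\sigma)$ be the largest
cardinality of an admissible set in which at least a quarter of the indices are
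bad. The empty set is allowed, so $Y=0$ or $Y\ge r$.

\begin{lemma}\label{lem:Y}
For large $L$, the following hold.
\begin{enumerate}[(i)]
\item $\E\sup_V\mu_V(Y\ge n)\le e^{-2n}$ for all $n\ge0$.
\item $|\cU(\sigma)|\le CY(\sigma)^{d/(d-1)}$ for all
$\sigma\in\Sigma_{\Lambda^*}$.
\item At most $CY(\sigma)$ edges of $\Lambda^*$ join a plus component and a minus
component of $\sigma$ that both have at least $k$ sites.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) An admissible set of size $n$ has at most $n/r$ $*$-components, and
$|\Lambda_{2L^d}|^{1/r}\le2$. Choosing a size, a root and a shape for each of
them shows that there are at most $C(d)^n$ such sets. By
Lemma~\ref{lem:peierls}, $\E\sup_V\mu_V(Y=n)\le(2C(d)\delta^{1/4})^n$.

(ii) Among the indices whose block contains a long minus site, let
$A_1,A_2,\dots$ be the $*$-components whose blocks meet $\cU(\sigma)$. Their
blocks cover $\cU(\sigma)$, and $|A_m|\ge k/\ell^d$, so that
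$|\partial A_m|\ge r$. As in the previous proof, $\partial A_m$ consists of bad
indices. The union of the $\partial A_m$ is admissible, and an index belongs to
at most $3^d$ of them. Hence $\sum_m|A_m|^{(d-1)/d}\le3^dY$, which implies (ii).

(iii) The endpoints of such an edge are long and have opposite spins, so their
blocks have bad indices. Let $A$ be the $*$-component containing these indices
among the bad indices of $\Lambda_{2L^d}$. Suppose that $|A|<r$. Then
$\partial A$ is a connected set of good indices, so all the long sites in its
blocks have the same spin. But $k>(\ell(2r+3))^d$, so the components of both
endpoints meet these blocks, a contradiction. Thus $|A|\ge r$. The union of all
such $A$ is admissible and has at most $Y$ elements.
\end{proof}

By (i), Markov's inequality for each integer $n\ge r$ and the Borel--Cantelli
lemma, almost surely for all large $L$,
\begin{equation}\label{eq:reg1}
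 \mu_V(Y\ge n)\le e^{-n},\qquad
 \mu_V\big(|\cU|>Cn^{\frac d{d-1}}\big)\le e^{-n}
 \qquad\text{for all }V\subset\Lambda^*,\ n\ge0 .
\end{equation}

\subsection{Exchange of clusters between two replicas}\label{sec:rep}

Let $H=\kappa L$, where the integer constant $\kappa\ge2$ will be fixed in
Lemma~\ref{lem:far}. A \emph{cylinder} is a translate $T$ of
$\{0,\dots,H\}\times\{1,\dots,L-1\}^{d-1}$. Heights in $T$ are measured along the
first coordinate, from $0$ to $H$, and the \emph{base} is the layer of height
$0$. For $0\le h\le1/L$ let
\[
 \nu_{T,h}(\eta)\ \propto\ \mu_T(\eta)\,e^{hM_T(\eta)}\,
 \mathbf 1\{\eta=-1\text{ on the base}\}.
\]
The base has fewer than $L^{d-1}$ sites and $h|T|\le CL^{d-1}$. Therefore
\begin{equation}\label{eq:dens}
 \nu_{T,h}\le e^{CL^{d-1}}\mu_T .
\end{equation}

Let $\sigma$ and $\eta$ be independent, each with a law of the form $\mu_V$ or
$\nu_{T,h}$. Independently, let $\xi_e$ be independent Bernoulli variables with
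parameters $1-e^{-2\beta J_e}$, indexed by the edges that meet $\Lambda^*$. We
write $\bP$ and $\bE$ for the joint law. Let $\omega$ be the set of edges $xy$
with $\xi_{xy}=1$, $\sigma_x=\sigma_y$ and $\eta_x=\eta_y$. The connected
components of $(\Z^d,\omega)$ are called \emph{clusters}. Each lies in one
component of $\sigma$ and in one component of $\eta$. A cluster is \emph{free} if
it contains no site at which one of the two laws fixes the spin.

Up to normalization and to the factors $e^{hM_T}$, the probability of a possible
triple $(\sigma,\eta,\omega)$ is the product over the edges $e=xy$ of
\begin{equation}\label{eq:weight}
 \begin{cases}
 e^{\beta J_e}-e^{-\beta J_e}&\text{if }e\in\omega,\\
 e^{-\beta J_e}&\text{if }e\notin\omega\text{ and }\sigma_x\eta_x=\sigma_y\eta_y,\\
 1&\text{if }e\notin\omega\text{ and }\sigma_x\eta_x\ne\sigma_y\eta_y .
 \end{cases}
\end{equation}
This depends on the spins only through $\sigma\eta$. Hence, for a free cluster
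$D$,
\begin{equation}\label{eq:flip}
 \bP(\sigma,\eta,\omega)\le e^{4|D|/L}\,\bP(\sigma^D,\eta^D,\omega),
\end{equation}
and the two probabilities are equal when there is no field.

\begin{lemma}\label{lem:Xi}
Assume \eqref{eq:reg1}. Let $\sigma\sim\mu_V$ and $\eta\sim\mu_T$, and let $\Xi$
be the sum of $|D|^{(d-1)/d}$ over the clusters $D\subset V\cap T$ with
$|D|\ge k$. Then $\bP(\Xi\ge n)\le3e^{-cn}$ for all $n\ge0$.
\end{lemma}

\begin{proof}
These clusters are free. For each of them, let $A_D$ be the set of indices within
distance $1$ of an index whose block meets $D$. Let $j\in\partial A_D$. The long
sites of $\cB_j$ and their spins are the same for $\sigma$ and for $\sigma^D$. On
the other hand, some block with index at distance $2$ from $j$ contains a site of
$D$. This site is long in both configurations, with opposite spins. So $j$ is bad
for $\sigma$ or for $\sigma^D$, and by the symmetry above,
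$\bP(j\text{ is bad for }\sigma\mid\omega)\ge1/2$.

The set $\Gamma=\bigcup_D\partial A_D$ is admissible and is determined by
$\omega$. An index belongs to at most $(5\ell)^d$ of the $\partial A_D$, so
$|\Gamma|\ge c\,\Xi$. Given $\omega$, the proportion of bad indices in $\Gamma$
has mean at least $1/2$, so it is at least $1/4$ with probability at least $1/3$.
Thus $\bP(\Xi\ge n)\le3\mu_V(Y\ge cn)$.
\end{proof}

We write $a\lesssim b$ when $a\le\exp(Ck^2B\log L)\,b$.

\begin{lemma}\label{lem:path}
Let $\sigma\sim\mu_V$, and let $\eta$ have law $\mu_V$ or $\nu_{T,h}$. For every
$g$,
\[
 \bE\sum_{D\text{ free},\ |D|\le2k^2v}\big(g(\sigma)-g(\sigma^D)\big)^2
 \lesssim\cD_V(g).
\]
\end{lemma}

\begin{proof}
We first recall why any $D\subset\Z^d$ with $n$ sites can be ordered so that each
initial part is joined to the rest of $D$ by at most $Cn^{(d-1)/d}$ edges
(compare \cite{CMM}). For each coordinate $i$, let $I_i$ be the set of integers
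$u$ such that $\{x_i\le u\}$ and $\{x_i\ge u\}$ both contain at least $n/(4d)$
sites of $D$. At least $n/2$ sites lie in $\prod_iI_i$, so
$|I_i|\ge(n/2)^{1/d}$ for some $i$. For some $u\in I_i$, the hyperplane
$\{x_i=u\}$ then contains at most $2n^{(d-1)/d}$ sites of $D$, and each side of
it contains at most $(1-\frac1{4d})n$. List the sites of the hyperplane, then
those of one side, then those of the other, each side being ordered recursively.
The bounds on the number of edges add up to a geometric series.

Fix such an order $x_1,x_2,\dots$ for every $D$. Let $D_i=\{x_1,\dots,x_i\}$, and
let $F_i$ be the set of edges of $\omega$ between $D_i$ and $D\setminus D_i$. For
the clusters in the sum, $|F_i|\le Ck^2B$ and $|D|/L\le2k^2B$. By the
Cauchy--Schwarz inequality,
\[
 \big(g(\sigma)-g(\sigma^D)\big)^2\le
 |D|\sum_{0\le i<|D|}\big(g(\sigma^{D_i})-g(\sigma^{D_{i+1}})\big)^2 .
\]
To $(\sigma,\eta,\omega,D,i)$ associate the triple
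$(\sigma^{D_i},\eta^{D_i},\omega\setminus F_i)$. By \eqref{eq:weight}, its
probability is at least $e^{-2\beta|F_i|-4|D|/L}\,\bP(\sigma,\eta,\omega)$. From
this triple, $F_i$ and $x_{i+1}$ we recover $\omega$, then $D$ as the cluster of
$x_{i+1}$, then $D_i$, $\sigma$ and $\eta$. There are at most
$\exp(Ck^2B\log L)$ choices of $F_i$. For each of them, the sum over the triple
and over $x_{i+1}$ is at most $\cD_V(g)$.
\end{proof}

\subsection{The auxiliary interface}\label{sec:int}

\subsubsection{Position of the interface}

For $\eta\sim\nu_{T,h}$, let $\cC$ be the union of the minus components that meet
the base. We first show that $\cC$ essentially avoids the far end of the
cylinder.

\begin{lemma}\label{lem:far}
One can choose $\kappa$ such that, for large $L$ and under \eqref{eq:reg1}, the
following holds for all cylinders $T\subset\Lambda^*$ and all $h\in[0,1/L]$. The
expected number of sites of $\cC$ at heights greater than $H-L$ is at most $v$.
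\end{lemma}

\begin{proof}
Let $R_u$ be the number of sites of $\cC$ at heights greater than $u$. Let
$\cC_u$ be the set of sites joined to the base by a minus path of $\cG$ that stays
at heights at most $u$, and let $n_u$ be the number of its sites at height $u$.

Reveal $\cC_u$ and its neighbors in $\cG$ at heights at most $u$; these neighbors
are plus. Let $T'$ be the rest of $T$. The spins in $T'$ form an Ising model with
field $h\ge0$, whose boundary condition is plus except across at most $n_u$ edges
of $\cG$. Their law therefore has density at most $e^{2\beta n_u}$ with respect
to a measure that dominates $\mu_{T'}$. The set $\cC\setminus\cC_u$ is a union of
at most $n_u$ minus components of the configuration in $T'$. By \eqref{eq:reg1}
with $n=2\beta n_u+k$, with probability at least $1-(H+1)e^{-k}$ we have, for all
$u$,
\[
 R_u\le kn_u+C(2\beta n_u+k)^{\frac d{d-1}}
 \le C_1\max(n_u,k^d)^{\frac d{d-1}},
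\]
where $C_1\ge1$ does not depend on $\kappa$.

On this event $R_0\le C_1L^d$. If $u\ge1$ and $R_u>C_1k^{2d}$, then
$R_{u-1}-R_u\ge n_u\ge(R_u/C_1)^{(d-1)/d}$, and so
$R_{u-1}^{1/d}\ge R_u^{1/d}+c_1$ with $c_1=c_1(C_1,d)>0$. Choose $\kappa$ with
$c_1(\kappa-1)>C_1^{1/d}$. Since $R_u$ is non-increasing, we get
$R_{H-L}\le C_1k^{2d}$. The expectation of $R_{H-L}$ is thus at most
$C_1k^{2d}+|T|(H+1)e^{-k}\le v$.
\end{proof}

The next lemma is the one that excludes large jumps.

\begin{lemma}\label{lem:conc}
There are deterministic numbers $h=h(L)\in[0,1/L]$ and $\bar M=\bar M(L)$ such
that, for each cylinder $T$, the inequality
\begin{equation}\label{eq:reg2}
 \nu_{T,h}\big[(M_T-\bar M)^2\big]\le Cv^2
\end{equation}
fails with $\PP$-probability at most $4\exp(-cL^{1/3})$ if $d\ge3$, and at most
$CkL^{-1/3}$ if $d=2$.
\end{lemma}

\begin{proof}
By translation invariance we may fix $T\subset\Lambda^*$. Let $\Psi(h)$ be the
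logarithm of the partition function of $\nu_{T,h}$. It is $|T|$-Lipschitz in $h$.
Put $\varepsilon=L^{-7/6}$ and
\[
 G^\pm=\Psi(h\pm\varepsilon)-\Psi(h)=\log\nu_{T,h}\big(e^{\pm\varepsilon M_T}\big).
\]
The sum of $\E G^++\E G^-$ over $h=\varepsilon,2\varepsilon,\dots,m\varepsilon$,
where $m=\lfloor L^{1/6}\rfloor-1$, telescopes and is at most $2\varepsilon|T|$.
We fix one of these values of $h$ for which
$\E G^++\E G^-\le2\varepsilon|T|/m\le C\varepsilon v$, and we set
$\bar M=\E G^+/\varepsilon$. Suppose that
\begin{equation}\label{eq:G}
 |G^\pm-\E G^\pm|\le\varepsilon v=L^{d-4/3}.
\end{equation}
Then $\nu_{T,h}(e^{\pm\varepsilon(M_T-\bar M)})\le e^{C\varepsilon v}$. As
$\varepsilon v\ge1$, this gives
$\nu_{T,h}(|M_T-\bar M|\ge(C+u)v)\le2e^{-u}$ for all $u\ge0$, and
\eqref{eq:reg2} follows. It remains to bound the probability that \eqref{eq:G}
fails.

The variables $G^\pm$ depend on at most $CL^d$ couplings, and each coupling
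changes them by at most $\beta$. The bounded differences inequality gives the
bound $4\exp(-cL^{d-8/3})$, which settles the case $d\ge3$.

Let $d=2$. Take $\sigma\sim\nu_{T,h\pm\varepsilon}$ and $\eta\sim\nu_{T,h}$, and
put $Z_e=\sigma_x\sigma_y-\eta_x\eta_y$ for $e=xy$. Adding $2u/\beta$ to $J_e$
adds $\log(\cosh u+\nu_{T,h}(\eta_x\eta_y)\sinh u)$ to $\Psi(h)$. Resampling
$J_e$ therefore changes $G^\pm$ by at most $C|\bE Z_e|$. Since $|Z_e|\le2$, the
Efron--Stein inequality gives
\[
 \Var_\PP(G^\pm)\le C\,\E\sum_{e\,:\,e\cap T\ne\emptyset}|\bE Z_e| .
\]
The edges within distance $k$ of the base or of $T^c$ contribute at most $CkL$.
Consider any other edge $e=xy$. If $x$ and $y$ are in the same cluster, then
$Z_e=0$. On the event that they are in different clusters, one of which has fewer
than $k$ sites, reverse both replicas on that cluster (on that of $x$ if both
qualify). This is an involution and it changes the sign of $Z_e$. By
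\eqref{eq:flip}, the event contributes at most $Ck/L$ to $|\bE Z_e|$. Finally, if
both clusters have at least $k$ sites and $Z_e\ne0$, then $e$ is one of the edges
counted in Lemma~\ref{lem:Y}(iii), for $\sigma$ or for $\eta$. Hence
\[
 \Var_\PP(G^\pm)\le CkL+C\,\E\,\bE[Y(\sigma)+Y(\eta)].
\]
By \eqref{eq:dens} and Lemma~\ref{lem:Y}(i), the averaged probability that
$Y\ge n$ is at most $e^{CL-2n}$ for both replicas. So the variance is at most
$CkL$, and Chebyshev's inequality concludes.
\end{proof}

From now on $h$ has this value, and we write $\nu_T=\nu_{T,h}$.

\subsubsection{Cutting a slice from a droplet}

For an integer $z$, let $\Pi_z$ be the set of sites having a coordinate congruent
to $z$ modulo $L$. If $d\ge3$ we allow all $z\in\{0,\dots,L-1\}$. If $d=2$ we
allow only $z=L/2$; in that case $K=L^{23/24}$, so $\Pi_z$ does not meet
$\Lambda_K$. A \emph{cell} of $\Pi_z$ is a connected component
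$Q=q+\{1,\dots,L-1\}^d$ of $\Z^d\setminus\Pi_z$ that meets $\Lambda_K$. With
$w=\lceil L^{5/6}\rceil$, we attach to $Q$ the cylinders
\[
 T_j=q+\{L-H+jw,\dots,L+jw\}\times\{1,\dots,L-1\}^{d-1},
 \qquad0\le j\le\lceil H/w\rceil .
\]
The cell lies in $T_0$ at heights greater than $H-L$, and it lies below the base
of the last cylinder. Let $\cT$ be the family of these cylinders, for all allowed
$z$ and all cells. They are contained in $\Lambda^*$. We have $|\cT|\le L^C$, and
$|\cT|\le CL^{1/6}$ if $d=2$.

We say that $J$ is \emph{regular at scale $L$} if \eqref{eq:reg1} holds and
\eqref{eq:reg2} holds for all $T\in\cT$. Since $L$ runs over the powers of $2$,
Lemma~\ref{lem:conc} and the Borel--Cantelli lemma show that almost every $J$ is
regular at all large scales.

Let $V$ be an initial segment of $\Lambda_N$, with $N\le K$, and let
\[
 \Omega_z=\{\sigma\in\Sigma_V:\ |\cU(\sigma)|\le BL,\
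 \cU(\sigma)\cap\Pi_z=\emptyset\},\qquad
 \Omega_*=\{\sigma\in\Sigma_V:\ |\cU(\sigma)|\le v\}.
\]
Let $\mathcal L$ be the event that every cluster on which $\sigma\ne\eta$ has at
most $2k^2v$ sites. A \emph{slice} is a free cluster $D$ on which $\sigma=-1$ and
such that $L\le|D|\le k^2v$.

\begin{definition}
A configuration $\sigma\in\Sigma_V$ is \emph{light} if
$\bP(\mathcal L,\ \eta\in\Omega_*\mid\sigma)\ge e^{-B}$ when $\eta\sim\mu_V$. It
is \emph{reducible} if there is $T\in\cT$ such that
$\bP(\text{there is a slice}\mid\sigma)\ge1/2$ when $\eta\sim\nu_T$.
\end{definition}

\begin{proposition}\label{prop:slice}
If $L$ is large and $J$ is regular at scale $L$, then for every allowed $z$,
\[
 \mu_V(\sigma\in\Omega_z\text{ and }\sigma\text{ is neither light nor reducible})
 \le e^{-L^{d-1}} .
\]
\end{proposition}

\begin{proof}
Call $\sigma$ \emph{exceptional} if $\bP(\Xi\ge L^{d-2/3}\mid\sigma)>1/4$ for
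some $T\in\cT$, where $\eta\sim\nu_T$ and $\Xi$ is as in Lemma~\ref{lem:Xi}. By
that lemma, \eqref{eq:dens} and Markov's inequality, the exceptional
configurations have measure at most
$12|\cT|\exp(CL^{d-1}-cL^{d-2/3})\le e^{-L^{d-1}}$. We fix a non-exceptional
$\sigma\in\Omega_z$ and show that it is light or reducible.

For a cell $Q$ of $\Pi_z$, consider the graph with vertex set
$\{x\in\cU(\sigma)\cap Q:\eta_x=+1\}$ and with the edges such that $\xi_e=1$.
Since $\cU(\sigma)$ avoids $\Pi_z$, the connected components of this graph are
clusters. Let $X_Q(\eta,\xi)$ be the total size of those having at least $k$
sites. The function $X_Q$ is increasing and depends on $\eta$ only in $Q\cap V$.
It changes by at most $2dk$ when one variable $\eta_x$ or $\xi_e$ changes.

\smallskip\noindent\emph{First case: $\bE X_Q\le k^2v$ for every cell, when
$\eta\sim\mu_V$.}
The events $\{X_Q\le2k^2v\}$ are decreasing and have probability at least $1/2$.
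They are certain unless $|\cU(\sigma)\cap Q|>v$, which happens for at most
$BL/v=L^{1/(6d)}$ cells. By the FKG inequality they all occur with probability at
least $2^{-L^{1/(6d)}}$. Also $\mu_V(\Omega_*^c)\le e^{-cB}$ by \eqref{eq:reg1},
and $L^{1/(6d)}=o(B)$. So with probability at least $e^{-B}$ these events all
occur and $\eta\in\Omega_*$. In that case $\mathcal L$ holds, because a cluster
with $\sigma\ne\eta$ and at least $k$ sites is either counted by some $X_Q$ or
contained in $\cU(\eta)$. Thus $\sigma$ is light.

\smallskip\noindent\emph{Second case: $\bE X_Q>k^2v$ for some cell $Q$, when
$\eta\sim\mu_V$.}
Let $T_j$ be the cylinders attached to $Q$, and let $\eta_j\sim\nu_{T_j}$. Let
$\tilde\eta_j$ be obtained from $\eta_j$ by setting to $-1$ all the spins below
the base. Put $X_j=X_Q(\tilde\eta_j,\xi)$. For the last index, $X_j=0$. We claim
that
\begin{equation}\label{eq:three}
 \bE X_0\ge k^2v-Ckv,\qquad|\bE X_j-\bE X_{j+1}|\le Ckv,\qquad
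 \Var(X_j)\le Ck^2v^2 .
\end{equation}

To prove the first bound, we compare both $\mu_V$ and $\nu_{T_0}$ with
$\mu_{\Lambda^*}$. The set $V$ is a union of at most $d$ boxes, so at most
$CkL^{d-1}$ sites of $Q\cap V$ are within distance $k$ of $V^c$. By
\eqref{eq:infl} and \eqref{eq:reg1}, in a monotone coupling of $\mu_V$ and
$\mu_{\Lambda^*}$ the expected number of disagreements in $Q\cap V$ is at most
$CkL^{d-1}+\mu_{\Lambda^*}(|\cU|)\le v$. Next, given $\cC$, the spins of $\eta_0$
outside $\cC$ form an Ising model with plus boundary condition and nonnegative
field in a subset of $\Lambda^*$. So $\eta_0$ can be coupled to dominate a sample
of $\mu_{\Lambda^*}$ outside $\cC$, and $\bE|\cC\cap Q|\le v$ by
Lemma~\ref{lem:far}. The first bound follows, since $X_Q$ is increasing and
$2dk$-Lipschitz.

For the second bound, consider the Ising measure in $\hat T=T_j\cup T_{j+1}$ with
plus boundary condition and field $h$. On $\hat T$, the law of $\tilde\eta_j$ is
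this measure conditioned on the lowest layer being minus and the $w$ highest
layers being plus. The law of $\tilde\eta_{j+1}$ is the same measure conditioned
on the $w+1$ lowest layers being minus. So there is a coupling with
$\tilde\eta_j\ge\tilde\eta_{j+1}$. By \eqref{eq:reg2}, the expected number of
disagreements in $\hat T$ is
\[
 \tfrac12\big(\nu_{T_j}(M_{T_j})-\nu_{T_{j+1}}(M_{T_{j+1}})\big)+w(L-1)^{d-1}
 \le Cv .
\]
There is no disagreement in $Q\setminus\hat T$, and the second bound follows.

For the third we use Newman's argument \cite{New}. Let
$W=2dk\,(M_{T_j}(\eta_j)+\sum_{e\subset Q}\xi_e)$. Both $W+X_j$ and $W-X_j$ are
increasing in $(\eta_j,\xi)$, so their covariance is nonnegative. Hence
$\Var(X_j)\le\Var(W)\le Ck^2(v^2+L^d)$, and \eqref{eq:three} is proved.

By \eqref{eq:three} there is $j$ with $|\bE X_j-k^2v/2|\le Ckv$. For this $j$,
Chebyshev's inequality gives $v<X_j\le k^2v$ with probability at least $3/4$. As
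$\sigma$ is not exceptional, with probability at least $1/2$ we also have
$\Xi<L^{d-2/3}$ for the pair $(\sigma,\eta_j)$. The sets counted by $X_j$ lie in
$V\cap T_j$, strictly above the base, and they are free clusters of
$(\sigma,\eta_j,\xi)$. Those with fewer than $L$ sites have total size at most
$L^{1/d}\,\Xi\le v$. So one of them has at least $L$ sites, and it is a slice.
Thus $\sigma$ is reducible.
\end{proof}

\subsection{Proof of the weak Poincar\'e inequality}\label{sec:wpi}

\begin{proof}[Proof of Theorem~\ref{thm:wpi}]
Given $N$, let $L$ be the smallest power of $2$ for which $K\ge N$. Then
$K\le CN$. We may assume that $L$ is large and that $J$ is regular at scale $L$.
Let $\phi=g-\mu_V(g\mid\Omega_*)$, so that $\Var_{\mu_V}(g)\le\mu_V(\phi^2)$ and
$|\phi|\le2\|g\|_\infty$.

\smallskip\noindent\emph{Step 1: light configurations.}
Let $\sigma,\eta\sim\mu_V$. The clusters on which $\sigma\ne\eta$ are free. List
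them in the order of their smallest sites. Reversing them one after the other
turns $\sigma$ into $\eta$. Reversing both replicas on the first $i$ of them
preserves $\bP$ and the list. The Cauchy--Schwarz inequality and
Lemma~\ref{lem:path} therefore give
\[
 \bE\big[(g(\sigma)-g(\eta))^2;\mathcal L\big]\le
 |V|\;\bE\sum_{D\text{ free},\ |D|\le2k^2v}\big(g(\sigma)-g(\sigma^D)\big)^2
 \lesssim\cD_V(g).
\]
The event $\mathcal L$ holds when $\sigma,\eta\in\Omega_*$, and
$\mu_V(\Omega_*)\ge1/2$. Hence $\mu_V(\phi^2;\Omega_*)\lesssim\cD_V(g)$. By the
definition of light configurations,
\begin{equation}\label{eq:light}
 \mu_V(\phi^2;\text{light})\le
 2e^B\Big(\bE\big[(g(\sigma)-g(\eta))^2;\mathcal L\big]
 +\mu_V(\phi^2;\Omega_*)\Big)\lesssim\cD_V(g).
\end{equation}

\smallskip\noindent\emph{Step 2: reducible configurations.}
Fix an allowed $z$, and set
\[
 f(\sigma)=\mathbf 1_{\Omega_z}(\sigma)\,e^{-r|\cU(\sigma)|/L}\,\phi(\sigma)^2 .
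\]
Let $\sigma\in\Omega_z$ and let $D$ be a slice. Then $D\subset\cU(\sigma)$ and
$\cU(\sigma^D)\subset\cU(\sigma)\setminus D$. In particular
$\sigma^D\in\Omega_z$, and
\[
 f(\sigma)\le2\big(g(\sigma)-g(\sigma^D)\big)^2+2e^{-r|D|/L}f(\sigma^D).
\]
This is trivially true for $\sigma\notin\Omega_z$ as well. Write $\bE_T$ for the
expectation with $\sigma\sim\mu_V$ and $\eta\sim\nu_T$. By the definition of
reducible configurations,
\[
 \mu_V(f;\text{reducible})\le4\sum_{T\in\cT}\bE_T\sum_{D\text{ slice}}
 \Big[\big(g(\sigma)-g(\sigma^D)\big)^2+e^{-r|D|/L}f(\sigma^D)\Big].
\]
The first terms contribute $\lesssim\cD_V(g)$ by Lemma~\ref{lem:path}. In the
second terms we use the injection
$(\sigma,\eta,\omega,D)\mapsto(\sigma^D,\eta^D,\omega,D)$. By \eqref{eq:flip},
since $|D|\ge L$ and there are at most $|V|$ free clusters, they contribute at
most $4|\cT||V|e^{4-r}\mu_V(f)\le\frac12\mu_V(f)$. Together with \eqref{eq:light}
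and Proposition~\ref{prop:slice}, this gives
\begin{equation}\label{eq:Oz}
 \mu_V(\phi^2;\Omega_z)\le e^{rB}\mu_V(f)\lesssim
 \cD_V(g)+e^{-L^{d-1}}\|g\|_\infty^2 .
\end{equation}

\smallskip\noindent\emph{Step 3: cutting along the grid.}
Let $|\cU(\sigma)|\le BL$. There is an allowed $z$ with
$|\cU(\sigma)\cap\Pi_z|\le dB$. For $d\ge3$ this holds because each site belongs
to at most $d$ of the $L$ sets $\Pi_z$, and for $d=2$ the intersection is empty.
Reversing the spins of $\cU(\sigma)\cap\Pi_z$ one at a time leads from $\sigma$
to a configuration of $\Omega_z$. Along this path the probability changes by a
factor at most $e^{CB}$. Each configuration lies on the paths of at most
$(|V|+1)^{dB}$ configurations $\sigma$. Therefore
\[
 \mu_V(\phi^2;|\cU|\le BL)\lesssim\cD_V(g)+\sum_z\mu_V(\phi^2;\Omega_z).
\]
Finally $\mu_V(|\cU|>BL)\le e^{-cK}$ by \eqref{eq:reg1}. With \eqref{eq:Oz} we
obtain
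\[
 \Var_{\mu_V}(g)\le e^{Ck^2B\log L}
 \Big(\cD_V(g)+e^{-L^{d-1}}\|g\|_\infty^2\Big)+4e^{-cK}\|g\|_\infty^2 .
\]
The theorem follows from \eqref{eq:KB}, since $N\le K\le CN$ and
$k^2\log L=N^{o(1)}$.
\end{proof}

\subsection{Upper bound on the autocorrelation}\label{sec:up}

\begin{proof}[Proof of Theorem~\ref{thm:up}]
Choose $\gamma$ with $1+\frac1{6d^2}<\frac1\gamma<1+\frac1{d(6d-1)}$. Let
$\emptyset=V_0\subset V_1\subset\dots\subset V_n=\Lambda_N$ be the initial
segments of $\Lambda_N$. The measure $\mu_{V_{i-1}}$ is $\mu_{V_i}$ conditioned
on one spin being plus, so its density $g_i$ is at most $2$. By
Theorem~\ref{thm:wpi}, the function $\varphi(s)=\Var_{\mu_{V_i}}(P_s^{V_i}g_i)$
satisfies
\[
 \varphi'(s)\le-c_m\cD_{V_i}(P^{V_i}_sg_i)\le
 -c_me^{-N^\gamma}\big(\varphi(s)-4e^{-cN}\big).
\]
At time $s=e^{2N^\gamma}$ we thus have $\varphi(s)\le5e^{-cN}$. The total
variation distance between $\mu_{V_{i-1}}P_s^{V_i}$ and $\mu_{V_i}$ is at most
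$\varphi(s)^{1/2}$.

Start from the plus configuration and run the dynamics in $V_1,V_2,\dots,V_n$ in
turn, each for a time $s$. The final law is within distance $3ne^{-cN/2}$ of
$\mu_{\Lambda_N}$. By attractivity this process dominates the dynamics in $\Z^d$
started from the plus configuration. Hence
\[
 \Delta^J(ns)\le6ne^{-cN/2}+\mu_{\Lambda_N}(\sigma_0)-\mu(\sigma_0).
\]
By Lemma~\ref{lem:bdry} and the Borel--Cantelli lemma, the right-hand side is
almost surely at most $e^{-c'N}$ for large $N$. Take
$N=\lfloor(\frac13\log t)^{1/\gamma}\rfloor$. Then $ns\le t$ for large $t$, and
the theorem follows from the choice of $\gamma$.
\end{proof}

\subsection{Lower bound on the autocorrelation}\label{sec:low}

Here we assume that $J_e\in\{0\}\cup[J_0,1]$. We will find a slow site at
distance about $t^{\chi/d}$ and carry its autocorrelation to the origin. Write
\[
 A_x(t)=\Var_\mu(P_t\pi_x)=\Cov_\mu(\pi_x,P_{2t}\pi_x),\qquad
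 A^V(t)=\Var_{\mu_V}(P^V_t\pi_0).
\]

\begin{lemma}\label{lem:harnack}
There is $c>0$ such that $A_y(t)\ge cA_x(t)$ for every edge $xy$ of $\cG$ and
every $t\ge0$.
\end{lemma}

\begin{proof}
The four values of $(\sigma_x,\sigma_y)$ have probabilities bounded below. By the
FKG inequality, $\Cov_\mu(\pi_x,\pi_y)$ is at least the mean of the conditional
covariance given all the other spins, which is bounded below because
$J_{xy}\ge J_0$. It follows that each of the four nontrivial increasing events in
$(\sigma_x,\sigma_y)$ has covariance at least some $c_0>0$ with $\pi_y$. Its
covariance with $\pi_x$ is at most $1$. If $g$ is continuous and increasing, then
$\mu(g\mid\sigma_x,\sigma_y)$ is increasing, so it is a constant plus a
nonnegative combination of the indicators of these events. Thus
$\Cov_\mu(\pi_y,g)\ge c_0\Cov_\mu(\pi_x,g)$. By attractivity and reversibility,
\[
 A_y(t)\ge c_0\Cov_\mu(\pi_x,P_{2t}\pi_y)=c_0\Cov_\mu(\pi_y,P_{2t}\pi_x)
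 \ge c_0^2A_x(t).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:local}
If $0\in V$, then $|A^J(t)-A^V(t)|\le4(\mu_V(\sigma_0)-\mu(\sigma_0))$ for all
$t\ge0$.
\end{lemma}

\begin{proof}
Each of the two quantities is the covariance of the spins at the origin at times
$0$ and $2t$ in a stationary process. The two processes can be coupled
monotonically. At any given time they then differ at the origin with probability
$\frac12(\mu_V(\sigma_0)-\mu(\sigma_0))$.
\end{proof}

The average $\E A^J(t)$ could be dominated by finite components of $\cG$, which
have no influence on the infinite one. We deal with them by attaching them
through a single edge. Let $S$ be a finite $\cG$-connected set. Let $\Var^f_S$
and $\cD^f_S$ be the variance and the form $\cD$ for the Ising measure on $S$ with
free boundary condition. Call $S$ \emph{slow} at time $t$ if there is an
increasing $g:\{\pm1\}^S\to[-1,1]$ with
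\begin{equation}\label{eq:slow}
 \Var^f_S(g)\ge\tfrac14t^{-\chi},\qquad
 \cD^f_S(g)\le\frac{\log(4t^\chi)}{c_mt}\,\Var^f_S(g).
\end{equation}
This property depends only on the couplings inside $S$.

\begin{lemma}\label{lem:slow}
Let $t\ge2$.
\begin{enumerate}[(i)]
\item If the component $S$ of the origin in $\cG$ is contained in $V$ and
$A^V(t)\ge\frac14t^{-\chi}$, then $S$ is slow.
\item If $S$ is slow and exactly one edge of $\cG$ leaves $S$, then
$A_x(t)\ge t^{-C}|S|^{-2}$ for some $x\in S$, where $C$ may depend on $\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $y\ne x$ be such that $xy$ is not an edge of $\cG$. By attractivity,
raising $\sigma_y$ can only decrease the rate of the flip from $+$ to $-$ at $x$,
and only increase the rate of the opposite flip. By detailed balance their ratio
does not change. So neither rate changes, and the spins of $S$ evolve
autonomously. Thus $g=P^V_t\pi_0$ is an increasing function of these spins, with
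variance $A^V(t)$. The function $s\mapsto\log A^V(s)$ is convex and is
nonpositive at $0$, so its derivative at $t$ is at least
$-t^{-1}\log(4t^\chi)$. This derivative is also at most
$-c_m\cD^f_S(g)/\Var^f_S(g)$, which gives \eqref{eq:slow}.

(ii) The marginal of $\mu$ on $S$ has density between $e^{-\beta}$ and $e^\beta$
with respect to the free measure. So the function $g$ of \eqref{eq:slow} has
$\Var_\mu(g)\ge ct^{-\chi}$, and its Dirichlet form in infinite volume is at most
$Ct^{-1}\log t\,\Var_\mu(g)$. Jensen's inequality for the spectral measure gives
$\Var_\mu(P_tg)\ge t^{-C}$. The functions $M_S\pm g$ are increasing, hence so are
$P_tM_S\pm P_tg$. By the FKG inequality,
$\Var_\mu(P_tg)\le\Var_\mu(P_tM_S)\le|S|^2\max_{x\in S}A_x(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Since $A^J$ is non-increasing, it suffices to consider integer times. Let
$\rho=\lceil\log t\rceil^2$ and $V=\Lambda_\rho$. By Lemmas~\ref{lem:bdry} and
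\ref{lem:local}, $\E A^V(t)\ge\frac12t^{-\chi}$ for large $t$. As $A^V\le1$, the
event $E_0=\{A^V(t)\ge\frac14t^{-\chi}\}$ has probability at least
$\frac14t^{-\chi}$.

Let $E$ be the event that the origin is joined to $V^c$ in $\cG$ and that, in
addition, either $E_0$ holds or the origin lies in a slow set $S\subset V$ that is
left by exactly one edge of $\cG$. It depends only on the couplings within a
bounded distance of $V$. We claim that
\begin{equation}\label{eq:E}
 \PP(E)\ge c\rho^{-d}t^{-\chi}.
\end{equation}
If $\PP(E_0\cap E)\ge\frac18t^{-\chi}$ this is clear. Otherwise,
Lemma~\ref{lem:slow}(i) gives $\sum_{S\subset V}\PP(F_S)\ge\frac18t^{-\chi}$,
where $F_S$ is the event that $S$ is the component of the origin and is slow. Let
$x$ be the lexicographically largest site of $S$, and let $x'=x+(1,0,\dots,0)$.
Let $F_S'$ be the event that $S$ contains the origin, is $\cG$-connected and
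slow, that $xx'$ is the only edge of $\cG$ leaving $S$, and that $x'$ is joined to
infinity in $\cG$ within the half-space $\{y:y_1>x_1\}$. The last condition is
independent of the others, and it has a fixed positive probability because
$\PP(J_e>0)>p_c(d)$ \cite[Chapter~7]{Gri}. So $\PP(F'_S)\ge c\,\PP(F_S)$. We have
$F'_S\subset E$. On $F_S'$, the set $S$ is determined by $J$ and $x$, so at most
$|V|$ of these events occur together. This proves \eqref{eq:E}.

Let $R=t^{\chi/d+\delta/2}$. The translates of $E$ by the points of
$\Lambda_R\cap3\rho\Z^d$ are independent. By \eqref{eq:E}, one of them occurs with
probability at least $1-\exp(-t^{\delta/2})$. Furthermore, with probability at
least $1-CR^de^{-c\rho}$, every $y\in\Lambda_R$ has the two following properties.
First, $\mu_{y+V}(\sigma_y)-\mu(\sigma_y)\le e^{-c\rho}$, by
Lemma~\ref{lem:bdry}. Second, if $y$ is joined in $\cG$ to the complement of
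$y+V$, then $y$ lies in the infinite component
\cite[Theorems~8.18 and~8.21]{Gri}. The failure probabilities are summable in
$t$. By Lemmas~\ref{lem:local} and \ref{lem:slow}(ii), almost surely for all
large $t$, the infinite component contains a site $x\in\Lambda_{2R}$ with
$A_x(t)\ge t^{-C}$.

Suppose that the origin lies in the infinite component. By the theorem of Antal
and Pisztora \cite{AP}, almost surely for all large $R$, every site of that
component in $\Lambda_{2R}$ is joined to the origin by a path of $\cG$ of length
at most $CR$. Applying Lemma~\ref{lem:harnack} along such a path gives, for large
$t$,
\[
 A^J(t)\ge e^{-CR}\,t^{-C}\ge\exp\big(-t^{\chi/d+\delta}\big).
\]
The last statement of the theorem follows from \eqref{eq:wouts}, since $\delta$
is arbitrary.
\end{proof}

\end{document}
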